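\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\ES}{\textup{\textsf{EXPSPACE}}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Pow}{\mathbf{Pow}}
\newcommand{\Cut}{\mathbf{Cut}}
\newcommand{\Gap}{\mathbf{Gap}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ruler}{\mathbf{Ruler}}
\newcommand{\Mult}{\mathbf{Mult}}

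\title[Quantifier alternation and algebraic scalars]{Quantifier alternation in Presburger arithmetic\\ with algebraic scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\al$-Presburger arithmetic, the theory of linear inequalities in integer variables with coefficients in $\Z[\al]$. For every real algebraic $\al$ of degree at least three, we prove that sentences with two quantifier blocks are undecidable. This is optimal, and holds already for parametric integer programming in fixed dimension. For quadratic $\al$ and every $r\ge3$, deciding sentences with $r$ blocks is $(r-1)$-$\ES$-complete, and it is $(r-2)$-$\ES$-complete for sentences with $O(r)$ variables and inequalities. The previous bounds, due to Hieronymi, Nguyen and Pak, were four blocks for undecidability and a tower of height $r-3$ for space. We also prove both conjectures of their paper.
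\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Fix a real number $\al$. Following Hieronymi, Nguyen and Pak~\cite{HNP}, we call
\begin{equation}\label{eq:sentence}
Q_1\x_1\in\Z^{n_1}\ \dots\ Q_r\x_r\in\Z^{n_r}\quad\Phi(\x_1,\dots,\x_r)
\end{equation}
an \emph{$\al$-PA sentence with $r$ blocks} if the quantifiers $Q_i$ alternate and $\Phi$ is built by Boolean connectives from linear inequalities over $\Z[\al]$. Coefficients are written as polynomials in $\al$, with integers in binary. The number $\al$ is not part of the input. We ask how the difficulty of deciding~\eqref{eq:sentence} depends on $r$.

\medskip\noindent
The main geometric example with two blocks is \emph{parametric integer programming}:
\begin{equation}\label{eq:pip}
\forall\,\x\in R\cap\Z^k\ \ \exists\,\y\in\Z^m\ :\ (\x,\y)\in P,
\end{equation}
where $R$ and $P$ are closed convex polyhedra. For rational polyhedra and fixed $k,m$, this problem is solvable in polynomial time~\cite{Kan,ES}. With only one block, algebraic coefficients cause no trouble, by a theorem of Khachiyan and Porkolab.

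\begin{thm}[\cite{KP}]\label{th:KP}
Let $\al$ be real algebraic. It is decidable whether a system of strict and non-strict linear inequalities over $\Z[\al]$ has a solution in $\Z^n$. For fixed $n$, this takes polynomial time.
\end{thm}

\noindent
We begin with quadratic $\al$, where the whole theory is decidable. Put $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The class $j$-$\ES$ consists of the problems decidable in space $\exp_j(\poly(n))$. Hardness refers to polynomial time many-one reductions.

\begin{thm}\label{th:upper}
Let $\al$ be a quadratic irrational, and fix $r\ge3$ and $k\ge0$. Deciding $\al$-PA sentences with $r$ blocks is in $(r-1)$-$\ES$. For sentences with $n_r\le k$, it is in $(r-2)$-$\ES$.
\end{thm}

\noindent Both bounds are attained.

\begin{thm}\label{th:lower}
Let $\al$ be a quadratic irrational and let $r\ge3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Deciding $\al$-PA sentences with $r$ blocks is $(r-1)$-$\ES$-complete.
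\item Deciding $\al$-PA sentences with $r$ blocks and at most $cr$ variables and inequalities is $(r-2)$-$\ES$-complete. Here $c$ is a sufficiently large absolute constant.
\end{enumerate}
\end{thm}

\noindent
With rational coefficients, two-block sentences with a bounded number of variables and inequalities are decidable in polynomial time~\cite{Woo}. The next result, which proves Conjecture~8.2 of~\cite{HNP}, shows the effect of a single square root.

\begin{thm}\label{th:NP}
Let $\al$ be a quadratic irrational. Deciding $\exists^4\forall^2$ $\al$-PA sentences with at most $10$ inequalities is $\NP$-hard.
\end{thm}

\noindent
Our principal result concerns all other algebraic irrationals. By Theorem~\ref{th:KP}, the number of blocks in it cannot be lowered.

\begin{thm}\label{th:two}
Let $\al$ be a real algebraic number of degree $d\ge3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $\exists^{k}\forall^{d}$ $\al$-PA sentences with at most $k$ inequalities are undecidable, for some $k=O(d)$.
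\item Sentences~\eqref{eq:pip} with $R$ and $P$ defined over $\Z[\al]$ are undecidable, for some fixed $k=O(d)$ and $m=O(d^2)$.
\end{enumerate}
\end{thm}

\noindent
With a third block, algebraicity is not needed, and the number of variables is an absolute constant. This proves Conjecture~8.1 of~\cite{HNP} for transcendental numbers as well.

\begin{thm}\label{th:three}
Let $\al$ be any real number that is neither rational nor quadratic. Then $\exists^3\forall^{12}\exists^2$ $\al$-PA sentences are undecidable.
\end{thm}

\subsection{Previous results}
Decidability for quadratic $\al$ is due to Hieronymi~\cite{H1,H2}. Undecidability for the other irrationals goes back to Hieronymi and Tychonievich~\cite{HT}. The closest work to ours is~\cite{HNP}, which made these results quantitative. For quadratic $\al$ and sentences of length $\ell$, it gives the time bound $\exp_r(O(\ell))$. For $r\ge4$ it gives the space lower bound $\exp_{r-3}(\Omega(\ell))$, using $O(r)$ variables and inequalities. For $r=3$ it proves \textsf{PSPACE}-hardness, with the prefix $\exists^6\forall^4\exists^{11}$. Theorem~\ref{th:lower} raises these lower bounds by two exponentials in general, and by one when the number of variables is bounded. In the non-quadratic case, \cite{HNP} proves undecidability for four blocks of $20000$ variables each.

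\medskip\noindent
For classical Presburger arithmetic, Haase~\cite{Haa} showed that the fragments with $r\ge2$ blocks are complete for levels of the weak \textsf{EXP} hierarchy. Nguyen and Pak~\cite{NP} showed that short sentences capture the levels of the polynomial hierarchy. For B\"uchi arithmetic, Haase and Pi\'orkowski~\cite{HP} proved $\ES$-hardness with three blocks and $2$-$\ES$-hardness with four.

\medskip\noindent
Hieronymi and Schulz~\cite{HS} proved that Presburger arithmetic with predicates for the powers of $2$ and of $3$ is undecidable. There one block is decidable and three are not~\cite{KLNOW}. The case of two blocks is listed as open by Karimov, Nieuwveld and Ouaknine~\cite{KNO}, who extend the method of~\cite{HS} to many other sequences. All these undecidability proofs encode arbitrary finite sequences and then quantify over their entries. Theorem~\ref{th:three} follows the same plan, but Theorem~\ref{th:two} does not.

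\subsection{Proofs outline}
In the quadratic case we expand numbers in powers of one large unit (Section~\ref{sec:tools}). For Theorem~\ref{th:upper}, we show that eliminating a bounded innermost block does not cost an exponential in the size of the automaton. This rests on a count of projections of integer points, which uses flat directions in the manner of~\cite{Kan,ES}. Theorem~\ref{th:NP} comes from adding periodic expansions with distinct prime periods, a device familiar from~\cite{SM}.

For Theorem~\ref{th:lower} we must compare digits that are very far apart. As in~\cite{HP}, we measure distances by congruences. We combine a doubly exponential modulus of the kind used in~\cite{Haa} with the Eulerian construction of de Bruijn sequences~\cite{Goo}. Each further block then gains an exponential through the counters of Meyer and Stockmeyer~\cite{Sto}, as in~\cite{HNP}.

\medskip\noindent
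Theorem~\ref{th:two} is a reduction from Hilbert's tenth problem. We use units $v\in\Z[\al]$ whose other conjugates are nearly equal. Cassels and Swinnerton-Dyer~\cite{CS} and Peck~\cite{Pec} used such units in their work on Littlewood's problem. For these units, a box with fixed facet directions cuts the progression $v,2v,\dots,Nv$ out of the lattice, so a universal formula can certify that $x$ is an integer multiple of $v$. A Baire category argument lets us prescribe the steps of several progressions approximately. This is enough to test products, by a divisibility trick in the spirit of Lipshitz~\cite{Lip} and Denef~\cite{Den}. Finally, Theorem~\ref{th:three} is an economical version of the nested interval argument of~\cite{HT,HNP}.

\subsection*{Notation}
We put $\N=\{0,1,2,\dots\}$, and $|\cdot|$ is the maximum norm on vectors. A formula is $\Sigma_j$ (resp.\ $\Pi_j$) if it has a prenex form with $j$ possibly empty blocks, the first being existential (resp.\ universal). For algebraic $\al$ we allow coefficients in $\Q(\al)$, since denominators can be cleared.

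\section{Quadratic units and $\al$-Presburger formulas}\label{sec:tools}

In Sections~\ref{sec:tools}--\ref{sec:lower}, $\al$ is a quadratic irrational and $X\mapsto X'$ is the conjugation of $\Q(\al)$. Fix a unit $\ep>100$ of this field with $\ep'=\ep^{-1}$, and let $\Lambda=\Z[\ep]=\Z+\Z\ep$. A variable $X$ ranging over $\Lambda$ is a pair of integer variables, in which both $X$ and $X'$ are linear forms over $\Q(\al)$. Since norms are integers,
\begin{equation}\label{eq:norm}
X\in\Lambda,\ \ |XX'|<1\quad\Longrightarrow\quad X=0.
\end{equation}
Consider the following $\forall^2$-formula in $u\in\Lambda$:
\[
\Pow(u)\ \coloneqq\ u>0\ \land\ u'>0\ \land\ \forall w\in\Lambda\ \ \lnot\,(0<w<u\ \land\ 0<w'<u').
\]

\begin{lem}\label{lem:pow}
$\Pow(u)$ holds if and only if $u=\ep^n$ for some $n\in\Z$.
\end{lem}

\begin{proof}
Powers of $\ep$ satisfy $\Pow$ by~\eqref{eq:norm}. Conversely, $\Pow$ is invariant under multiplication by $\ep^{\pm1}$, so we may assume $1\le u/u'<\ep^2$. Then $u=a+b\ep$ with integers $a\ge1$ and $b\ge0$. Unless $u=1$, the element $w=1$ violates the formula.
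\end{proof}

\noindent
For a finite set $S\subset\Z$, put $[S]=\sum_{n\in S}\ep^n$ and $S_{<n}=[S\cap(-\infty,n)]$. For $c\in\{0,1\}$ and variables in $\Lambda$, define
\begin{align*}
\Cut_c(X,u,Y)\ &\coloneqq\ |Y|\le 2u/\ep\ \land\ |(X-cu-Y)'|\le 2u'/\ep,\\
\Gap(X,u,v)\ &\coloneqq\ \exists Y\ \big(\,|Y|\le 2u/\ep\ \land\ |(X-Y)'|\le 2v'\,\big),\\
\Set(X)\ &\coloneqq\ \forall u\ \big(\Pow(u)\to\exists Y\ (\Cut_0(X,u,Y)\lor\Cut_1(X,u,Y))\big).
\end{align*}

\begin{lem}\label{lem:digits}
Let $S\subset\Z$ be finite, and let $X\in\Lambda$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Cut_c([S],\ep^n,Y)$ holds if and only if $Y=S_{<n}$ and $c=|S\cap\{n\}|$.
\item For $a\le b$, $\Gap([S],\ep^a,\ep^b)$ holds if and only if $S\cap[a,b)=\varnothing$.
\item $\Set(X)$ holds if and only if $X=[T]$ for some finite $T\subset\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
For any $X\in\Lambda$ and $n\in\Z$, at most one pair $(c,Y)$ satisfies $\Cut_c(X,\ep^n,Y)$. Indeed, given two pairs, the element $Z=c-\tilde c+(Y-\tilde Y)\ep^{-n}$ has $|Z|\le1+4/\ep$ and $|Z'|\le4/\ep$. So $Z=0$ by~\eqref{eq:norm}. Then $|c-\tilde c|\le4/\ep$, and the pairs coincide.

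Summing geometric series gives the ``if'' parts of (i) and (ii), and uniqueness completes~(i). If $\Gap([S],\ep^a,\ep^b)$ holds with witness $Y$, then $\Cut_0([S],\ep^n,Y)$ holds for all $a\le n<b$. This completes (ii).

The ``if'' part of (iii) follows from (i). Suppose $\Set(X)$ holds, and let $(c_n,Y_n)$ be the pair for $\ep^n$. The element $Z=(Y_{n+1}-Y_n)\ep^{-n}-c_n$ has $|Z|\le4$ and $|Z'|\le4/\ep$. Hence $Y_{n+1}=Y_n+c_n\ep^n$. By uniqueness, $(c_n,Y_n)$ equals $(0,X)$ for all large $n$, and $(0,0)$ for all very negative $n$. Thus $X=\sum c_n\ep^n$ is a finite sum.
\end{proof}

\noindent
We may therefore write formulas with \emph{position variables} $x$, which stand for $\ep^x$ and are guarded by $\Pow$, and \emph{set variables} $S$, which stand for $[S]$ and are guarded by $\Set$. Since $\Pow$ is $\Pi_1$ and $\Set$ is $\Pi_2$, we obtain the following rules.

\begin{fact}\label{fact:rules}
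The relations $x<y$, $y=x+1$ and $Y=S_{<x}$ are quantifier-free. The relations $x\in S$, $x\notin S$ and $S\cap[x,y)=\varnothing$ (for $x\le y$) are $\Sigma_1$. For $j\ge2$, the class $\Sigma_j$ is closed under $\exists x$, and $\Pi_j$ is closed under $\forall x$. For $j\ge3$, the class $\Sigma_j$ is closed under $\exists S$. Each of these uses $O(1)$ variables and inequalities.
\end{fact}

\section{Quadratic irrationals: Upper bound}\label{sec:upper}

In this section we prove Theorem~\ref{th:upper}. We use two classical results.

\begin{fact}[{Flatness theorem, see \cite[Ch.~VII]{Bar}}]\label{fact:flat}
For each $k\ge1$ there is $\omega$ with the following property. If a nonempty compact convex set $C\subset\R^k$ has no integer point, then for some primitive $\mathbf c\in\Z^k$ the values of $\mathbf c\cdot\y$ on $C$ lie in an interval of length $\omega$.
\end{fact}

\begin{fact}[\cite{Doi}]\label{fact:doignon}
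A finite family of convex sets in $\R^k$ has a common integer point if each subfamily of at most $2^k$ sets has one.
\end{fact}

\subsection{Counting projections}
The next lemma puts no restriction on the coefficients of $P$.

\begin{lem}\label{lem:count}
Fix $m,k,s$, and let $H\ge4$. Let $P$ range over the subsets of $\R^{m+k}$ defined by systems of at most $s$ strict or non-strict real linear inequalities. Then there are at most $2^{(\log H)^{O(1)}}$ different sets
\[
S=\big\{\gamma\in\Z^m\cap[-H,H]^m\ :\ \exists\,\y\in\Z^k\ \ (\gamma,\y)\in P\big\}.
\]
\end{lem}

\begin{proof}
We use induction on $k$, for all $m$ and $s$ at once. Half-spaces cut out $O(n^{m+1})$ subsets of an $n$-point set in $\R^m$, which settles $k=0$.

Let $k\ge1$, and choose one witness $\y$ for each $\gamma\in S$. We intersect $P$ with a box containing these finitely many points, and slightly tighten the strict inequalities. So we may assume that $P$ is a compact polytope, given by $O(1)$ inequalities, whose projection $D\subset\R^m$ lies in $[-H,H]^m$. By Fourier--Motzkin elimination, $D$ is given by $O(1)$ affine inequalities $f_i\ge0$. Partition $D$ into \emph{cells} by prescribing, for each $i$, either $f_i=0$ or $2^{j_i}\le f_i<2^{j_i+1}$ with $j_i\in\Z$.

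Only $(\log H)^{O(1)}$ cells contain integer points. To see this, suppose that the values of $f_i$ on $D\cap\Z^m$ meet $2t$ dyadic intervals. Then there are $\gamma_1,\dots,\gamma_t\in D\cap\Z^m$ with $f_i(\gamma_{j+1})>2f_i(\gamma_j)>0$. The $2^t$ subset sums of the numbers $f_i(\gamma_j)$ are distinct, and hence so are those of the vectors $(\gamma_j,1)$. Thus $2^t\le(2tH+1)^{m+1}$, and $t=O(\log H)$.

Fix a cell $\Delta$. If $\Delta\cap\Z^m\subseteq S$, then $S\cap\Delta$ is one of the sets counted in the case $k=0$. Otherwise, the fiber $P_\delta$ over some $\delta\in\Delta$ has no integer point. By Fact~\ref{fact:flat} and a unimodular change of $\y$, we may assume that $y_1$ varies by at most $\omega$ on $P_\delta$. For every $\gamma\in\Delta$ we have $f_i(2\delta-\gamma)\ge0$ for all $i$, so $2\delta-\gamma\in D$. By convexity, $P_\delta$ contains a translate of $\frac12P_\gamma$. Therefore $y_1$ varies by at most $2\omega$ on $P_\gamma$.

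The minimum of $y_1$ on $P_\gamma$ is the maximum of $O(1)$ affine functions of $\gamma$, again by elimination. Round their coefficients to integers, obtaining functions $\psi_1,\psi_2,\dots$. Put $H_1=(m+1)H+2\omega$. Every $(\gamma,\y)\in P$ with $\gamma\in\Delta$ satisfies $|y_1-\psi_j(\gamma)|\le H_1$ for some $j$. So $S\cap\Delta$ is the union of the projections to $\Z^m$ of the $O(1)$ sets
\[
\big\{(\gamma,z)\in\Z^{m+1}\cap[-H_1,H_1]^{m+1}\ :\ \gamma\in\Delta,\ \ \exists\,y_2,\dots,y_k\in\Z\ \ (\gamma,z+\psi_j(\gamma),y_2,\dots,y_k)\in P\big\}.
\]
The induction hypothesis applies to these. Altogether, $S$ is a union of $(\log H)^{O(1)}$ members of a family that has size $2^{(\log H)^{O(1)}}$ and does not depend on $P$.
\end{proof}

\subsection{Finite automata}
Let $t=\ep+\ep'\in\Z$ and $\delta=\ep-\ep'\in\Lambda$. For $X\in\Lambda$, put $\langle X\rangle=(X-X')/\delta\in\Z$. The integers $U_i=\langle\ep^i\rangle$ satisfy $U_1=1$ and $U_i<U_{i+1}\le tU_i$ for $i\ge1$. A word $d_n\dots d_1$ with digits in $\{-t,\dots,t\}$ \emph{represents} the integer $\sum d_iU_i$. By the greedy algorithm, every integer has a representation. Vectors are represented by words whose letters are vectors of digits. An automaton \emph{recognizes} a subset of $\Z^m$ if, reading from left to right, it accepts exactly the words that represent its elements.

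\begin{prop}\label{prop:dfa}
Fix $k\ge0$. Let $G(\x)=\exists\,\y\in\Z^k\ \Phi(\x,\y)$ be an $\al$-PA formula of length $\ell$, with $\Phi$ quantifier-free. Then the set defined by $G$ is recognized by a deterministic automaton with $2^{\poly(\ell)}$ states, which can be computed in space $2^{\poly(\ell)}$.
\end{prop}

\begin{proof}
First let $\Phi$ be a conjunction of $s\le2^k$ inequalities, each of the form $\ba\cdot(\x,\y)+b>0$ or $\ba\cdot(\x,\y)+b\ge0$. After scaling, the coefficients lie in $\Lambda$.

To a word $p=\mathbf d_j\dots\mathbf d_1$ attach the vector $X_p=\sum\mathbf d_i\ep^i$. Then $|X_p'|\le2$. If a word $w$ of length $n$ represents $\z_1$, then $|\z_1|\le2\ep^n$, and $pw$ represents $\x=\langle\ep^nX_p\rangle+\z_1$. In the same way, every $\y\in\Z^k$ can be written as $\langle\ep^nY\rangle+\z_2$, where $Y\in\Lambda^k$, $\z_2\in\Z^k$, $|Y'|\le2$ and $|\z_2|\le2\ep^n$. Put $\z=(\z_1,\z_2)$. For each inequality,
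\begin{equation}\label{eq:split}
\delta\,\big(\ba\cdot(\x,\y)+b\big)=\ep^nA-\ep^{-n}E+C,
\end{equation}
where $A=\ba\cdot(X_p,Y)$, $E=\ba\cdot(X_p',Y')$ and $C=\delta(\ba\cdot\z+b)$ lie in $\Lambda$. There is an integer $H=2^{O(\ell)}$ such that $|A'|$, $|E|$, $\ep^{-n}|C|$ and $\ep^{-n}|C'|$ are always less than $H/2$. Consider the finite set $\Gamma=\{\gamma\in\Lambda:|\gamma|,|\gamma'|\le H\}\subset\R$, which contains $\pm H$.

For given $n$ and $\z$, the sign of~\eqref{eq:split} is determined by how $A$ and $E$ compare with the elements of $\Gamma$. Indeed, if $|A|>H$, it is the sign of $A$. Otherwise $A\in\Gamma$ is known exactly, and we need the sign of $\gamma-E$, where $\gamma=\ep^{2n}A+\ep^nC$. Note that $|\gamma'|<H$. So either $\gamma\in\Gamma$, or $|\gamma|>H$ and the sign is that of $\gamma$.

Call the outcome of these comparisons, for all $s$ inequalities, the \emph{type} of $(X_p,Y)$. Let $T(p)$ be the set of types obtained from all $Y\in\Lambda^k$ with $|Y'|\le2$. We have shown that $T(p)$ and $w$ determine whether $pw$ represents a solution of $G$.

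A type says that each of $2s$ numbers equals some $\gamma$, or lies in an open interval $(\gamma_1,\gamma_2)$, or exceeds $H$, or is below $-H$. Fix one of these $4^{2s}$ patterns. The parameters $\gamma,\gamma_1,\gamma_2$ have at most $8s$ integer coordinates in all, each of size $O(H)$. The parameter values for which a suitable $Y$ exists form a set as in Lemma~\ref{lem:count}, with $2k$ witness variables and $O(1)$ inequalities. The word $p$ affects only the constant terms of these inequalities. The $4^{2s}$ sets so obtained determine $T(p)$. Hence $T(p)$ takes $2^{\poly(\ell)}$ values, and the Myhill--Nerode theorem gives an automaton of this size.

A general $\Phi$ is a monotone combination of $O(\ell)$ inequalities. The truth of $G(\x)$ depends only on which sets of these have a common solution $\y\in\Z^k$. By Fact~\ref{fact:doignon}, $G$ is therefore a Boolean combination of $\poly(\ell)$ formulas of the kind just treated. The product automaton has at most $N=2^{\poly(\ell)}$ states.

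Finally, every state of the minimal automaton is reached by a word of length less than $N$, and any two states are separated by such a word. Whether a word of length at most $2N$ represents a solution is decided by applying Theorem~\ref{th:KP} to each term of a disjunctive normal form. So exhaustive search finds the minimal automaton in space $2^{\poly(\ell)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
The rest is the usual procedure for automatic structures (see~\cite{Kus}). Suppose $n_r\le k$. Up to negation, the sentence has the form
\[
\exists\x_1\,\lnot\,\exists\x_2\,\lnot\,\cdots\,\exists\x_{r-1}\,\lnot\,G,
\]
with $G$ as in Proposition~\ref{prop:dfa}. An existential block turns a deterministic automaton into a nondeterministic one on the same states: we erase the quantified digits, and make initial every state reachable by reading zeros. Determinizing and complementing costs one exponential. So for the subformula beginning with $\exists\x_2$ we can construct a nondeterministic automaton of size $\exp_{r-2}(\poly(\ell))$. It remains to test whether this automaton rejects some word, which takes space polynomial in its size.

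For an arbitrary sentence, append an empty block and apply this result with $r+1$ and $k=0$.
\end{proof}

\section{Quadratic irrationals: $\NP$-hardness}\label{sec:NP}

\begin{proof}[Proof of Theorem~\ref{th:NP}]
We reduce from \textsc{Subset Sum}. We are given positive integers $a_1,\dots,a_m$ and $b\le A\coloneqq\sum a_i$, and ask whether some of the $a_i$ add up to $b$. Let $p_i$ be the $i$-th prime, and let $\eta$ be the least power of $\ep$ exceeding $8A^2$. Put
\[
\xi=\sum_{i=1}^m\frac{a_i}{\eta^{p_i}-1}\ \in\ \Q(\al).
\]
Both $\eta$ and $\xi$ are computable in polynomial time. Let $\Pow_\eta$ be the formula of Lemma~\ref{lem:pow} with $\eta$ in place of $\ep$. The sentence
\begin{equation}\label{eq:NP}
\exists\,u,Z\in\Z[\eta]\quad\Pow_\eta(u)\ \land\ |\eta(\xi u-Z)-b|<\tfrac12\ \land\ |(\xi u-Z)'|\le2A
\end{equation}
has prefix $\exists^4\forall^2$ and $6+2+2$ inequalities.

For $n\in\Z$, let $j_i\in[0,p_i)$ be the residue of $n$ modulo $p_i$, and put
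\[
W_n=\sum_{i=1}^m\frac{a_i\,\eta^{j_i}}{\eta^{p_i}-1},\qquad s_n=\sum_{i\,:\,j_i=p_i-1}a_i.
\]
Then $\xi\eta^n-W_n\in\Z[\eta]$. Estimating term by term gives $|W_n'|\le2A$ and $|\eta W_n-s_n|\le2A/\eta<\frac12$. By the Chinese remainder theorem, the numbers $s_n$ are exactly the subset sums.

If $s_n=b$, then $u=\eta^n$ and $Z=\xi u-W_n$ satisfy~\eqref{eq:NP}. Conversely, let $u=\eta^n$ and $Z$ satisfy~\eqref{eq:NP}. The element $D=\xi u-Z-W_n$ of $\Z[\eta]$ has $|D|\le(A+1)/\eta$ and $|D'|\le4A$. So $|DD'|<1$ and $D=0$. It follows that $|s_n-b|<1$, that is, $s_n=b$.
\end{proof}

\section{Quadratic irrationals: General lower bound}\label{sec:lower}

In this section we prove Theorem~\ref{th:lower}. By Theorem~\ref{th:upper}, only hardness remains. We use position and set variables as in Fact~\ref{fact:rules}.

\subsection{A long ruler}
Given $n\ge2$, we choose a modulus $Q$ together with a $\Pi_1$-formula of length $\poly(n)$ for the relation $Q\mid z$.

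For part (b), let $Q=2^n$. The formula is $\forall q\ \lnot(0<z-Qq<Q)$.

For part (a), let $Q=\operatorname{lcm}(1,\dots,2^{n+1}-1)$. Then $Q\ge\exp_2(n)$, because $\operatorname{lcm}(1,\dots,N)\ge2^N$ for $N\ge7$~\cite{Nai}. We have $Q\nmid z$ if and only if there are integers $q,b_0,\dots,b_n,z_0,\dots,z_n$ with
\[
\bigwedge_{i=0}^n\ (b_i,z_i)\in\{(0,0),(1,q)\}\quad\land\quad0<z-\sum_i2^iz_i<\sum_i2^ib_i.
\]

From here on the two parts are treated together. For a set $B$, let $E_B(x,y)$ be the equivalence relation
\[
(\ep^x,\,B_{<x},\,B_{<x+1})\ \equiv\ (\ep^y,\,B_{<y},\,B_{<y+1})\pmod{Q\Lambda}.
\]
It is $\Pi_1$, since the four initial segments of $B$ can be introduced by universal quantifiers. For sets $B,M$ and a position $e$, define the $\Pi_2$-formula
\begin{multline*}
\Ruler(B,M,e)\ \coloneqq\ e>0\ \land\ e\in M\ \land\\
\forall x,y\in[0,e]\ \ \big(E_B(x,y)\leftrightarrow E_B(x+1,y+1)\big)\land\big(x\in M\leftrightarrow E_B(x,0)\big).
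\end{multline*}
A triple satisfying it is a \emph{ruler}. Its \emph{period} is the least $L>0$ with $E_B(L,0)$; note that $L\le e$.

For $0\le x\le y\le e$ we have $E_B(x,y)\leftrightarrow E_B(0,y-x)$. So each $x\in[0,e]$ is equivalent to its residue modulo $L$, and distinct residues are inequivalent. Thus on $[0,e]$ the relation $E_B$ is congruence modulo $L$, and $M$ consists of the multiples of $L$. In particular, $L\mid e$.

\begin{lem}\label{lem:euler}
There is $L\ge Q$ such that for every positive multiple $e$ of $L$, some ruler $(B,M,e)$ has period $L$.
\end{lem}

\begin{proof}
Consider the directed graph whose vertices are the pairs $(u,Y)\in(\Lambda/Q\Lambda)^2$ with $u$ a power of $\ep$. It has an edge with label $c$ from $(u,Y)$ to $(\ep u,Y+cu)$, for $c=0,1$. All in-degrees and out-degrees equal $2$. So the component of $(1,0)$ has an Eulerian circuit; let $L$ be its length. If $\ep$ has order $o$ modulo $Q$, the labels $10^{o-1}$ lead from $(1,Y)$ to $(1,Y+1)$. Hence $L\ge Q$.

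Follow the circuit repeatedly, starting at $(1,0)$ at time $0$. Let $B$ be the set of times $x\in[0,e+1]$ at which the label is $1$. At time $x\le e+1$ the walk goes from $(\ep^x,B_{<x})$ to $(\ep^{x+1},B_{<x+1})$. So for $x,y\in[0,e+1]$, the relation $E_B(x,y)$ says that the same edge is used at both times, that is, $x\equiv y\pmod L$. Take $M=L\Z\cap[0,e]$.
\end{proof}

\subsection{Longer distances}
For a ruler of period $L$, put $L_2=L$ and $L_{j+1}=L_j2^{L_j}$.

\begin{lem}\label{lem:shift}
For each $j\ge2$ there is a $\Sigma_j$-formula $F_j(x,y)$ with parameters $B,M,e$ such that, for every ruler,
\[
F_j(x,y)\quad\Longleftrightarrow\quad0\le x<e\ \text{ and }\ y=\min(x+L_j,\,e).
\]
It contains one copy of $E_B$, and $O(j)$ further variables and inequalities.
\end{lem}

\begin{proof}
Let $F_2(x,y)$ say that $0\le x<y\le e$ and that one of the following holds:
\begin{itemize}
\item $y=e$ and $M\cap[x+1,e)=\varnothing$;
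\item $E_B(x,y)$, and there is $z\in[x,y)$ with $M\cap[x,z)=\varnothing$ and $M\cap[z+1,y)=\varnothing$.
\end{itemize}
The first case means $y=e\le x+L$. The second means that $L\mid y-x$ and $[x,y)$ contains at most one multiple of $L$, that is, $y=x+L$.

Let $F_{j+1}(x,y)$ say that $0\le x<y\le e$, and that there are sets $A,C,D$ such that all $z\ge x$ and $w$ with $F_j(z,w)$ satisfy:
\begin{enumerate}[label=(\arabic*)]
\item if $z=x$, then $x\in A$, $A\cap[x+1,w)=\varnothing$ and $C\cap[x,w)=\varnothing$;
\item $z\in D$ if and only if $z\in A$ or $z-1\in C\cap D$;
\item if $w<e$, then $w\in A\leftrightarrow z\in A$, and $w\in C$ if and only if $z$ lies in exactly one of $C,D$;
\item if $z<y$, then $\ z+1=y\ \leftrightarrow\ \big(z+1=e\ \lor\ (z\in C\cap D\ \land\ z+1\in A)\big)$.
\end{enumerate}
The formula $F_j$ occurs once, as a hypothesis, and (1)--(4) are $\Sigma_1$. So $F_{j+1}$ is $\Sigma_{j+1}$.

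Each $z\in[x,e)$ has exactly one $w$ with $F_j(z,w)$. Cut $[x,e)$ into rows of length $L_j$, the last possibly incomplete. Conditions (1)--(3) can be satisfied, and they determine the three sets on $[x,e)$. The set $A$ marks the first position of each row. A position is in $D$ when all earlier positions of its row are in $C$. The rows of $C$ spell $0,1,2,\dots$ modulo $2^{L_j}$ in binary, least significant digit first. The first row consisting of ones ends at position $x+L_{j+1}-1$, if this is less than $e$. Hence (4) holds exactly when $y=\min(x+L_{j+1},e)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}
Fix a deterministic universal Turing machine $U$ with one one-sided tape and polynomial space overhead. We write a configuration as a row of length $W$: a marker $\#$, followed by $W-1$ tape cells, one of which also carries the state. We agree that a head moving onto $\#$ disappears. The initial row is a word $I$ of length $m\ge2$, containing the marker and the input, followed by blanks. For $W\ge m$, the successive rows form an infinite word $T_0T_1\dots$ with
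\[
T_{z+W}=\varphi(T_{z-1},T_z,T_{z+1})\qquad(z\ge0).
\]
Here $\varphi$ depends only on $U$, and $\varphi(\cdot,\#,\cdot)=\#$. If this word contains an accepting state, then $U$ accepts. The converse holds when $U$ uses fewer than $W$ cells.

Encode the letters by bit vectors of a fixed length, with the blank as zero. A word is then a tuple $\mathbf T$ of $O(1)$ sets. The condition that $\mathbf T$ spells $I$ on $[0,m)$ is imposed by equating $S_{<m}$, for each set $S$ of the tuple, with a constant of $O(m)$ bits. Consider the sentence asserting that there are sets $B,M,\mathbf T$ and positions $e,f$ such that:
\begin{itemize}
\item $\Ruler(B,M,e)$ holds, and $\mathbf T$ spells $I$ on $[0,m)$;
\item $0\le f<e$, and $T_f$ carries an accepting state;
\item for all $z,w$ with $F_{r-1}(z,w)$: if $z=0$, then $w\ge m$ and $\mathbf T$ is blank on $[m,w)$; and if $w<e$, then $T_w=\varphi(T_{z-1},T_z,T_{z+1})$.
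\end{itemize}
Since $r\ge3$, this is a $\Sigma_r$-sentence. It is computable in time $\poly(n+m)$. In case (b) it has $O(r)$ variables and inequalities, with an absolute implied constant.

If the sentence is true, then $W\coloneqq L_{r-1}\ge m$, and $\mathbf T$ agrees on $[0,e)$ with the word described above. So $U$ accepts, whatever the period of the ruler is. Conversely, suppose that $m\le\exp_{r-3}(Q)$ and that $U$ accepts using fewer than $\exp_{r-3}(Q)$ cells. The rulers of Lemma~\ref{lem:euler} have $L_{r-1}\ge\exp_{r-3}(Q)$ and arbitrarily large $e$, so the sentence is true.

Now $\exp_{r-3}(Q)\ge\exp_{r-1}(n)$ in case (a), and $\exp_{r-3}(Q)=\exp_{r-2}(n)$ in case (b). Taking $n$ to be a suitable polynomial in the input length, we obtain a reduction from any language in $(r-1)$-$\ES$, respectively $(r-2)$-$\ES$. \qed

\section{Non-quadratic irrationals: Undecidability}\label{sec:undec}

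We prove Theorem~\ref{th:two} in Subsections~\ref{ss:tools}--\ref{ss:two}, and Theorem~\ref{th:three} in Subsection~\ref{ss:three}. This section is independent of Sections~\ref{sec:tools}--\ref{sec:lower}.

\subsection{Further tools}\label{ss:tools}
Let $\al$ be real algebraic of degree $d\ge3$. Replacing $\al$ by an integer multiple, we may assume that it is an algebraic integer. Let $\cO=\Z[\al]$. Write the minimal polynomial of $\al$ as
\[
f(t)=(t-\al)\,h(t),\qquad h(t)=t^{d-1}+h_{d-2}t^{d-2}+\dots+h_0.
\]
Each $h_i$ is a monic integer polynomial in $\al$ of degree $d-1-i$, and so is irrational.

Let $V$ be the real algebra $\R[t]/(h)$. For $w=\sum_{i<d}w_i\al^i\in\cO$, let $\bar w\in V$ be the class of $\sum w_it^i$. The ring homomorphism $w\mapsto(w,\bar w)$ embeds $\cO$ as a lattice in $\R\times V\cong\R[t]/(f)$. Let $\la_0,\dots,\la_{d-2}$ be the coordinates on $V$ in the basis $1,t,\dots,t^{d-2}$. For $w\in\cO$ we write
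\[
\la_i(w)\coloneqq\la_i(\bar w)=w_i-h_iw_{d-1}\quad(0\le i\le d-2),\qquad\la_{d-1}(w)\coloneqq w.
\]
A variable $w\in\cO$ is a tuple of $d$ integer variables, and each $\la_i(w)$ is a linear form over $\Z[\al]$.

If $\la_i(w)=0$ for some $i\le d-2$, then $w_{d-1}=0$, and so $\la_j(w)=w_j$ for all $j\le d-2$. In particular, $\bar w=0$ only for $w=0$. As $d\ge3$, we may also take $i=1$, and get
\begin{equation}\label{eq:scalar}
\bar w\in\R\quad\Longleftrightarrow\quad w\in\Z.
\end{equation}
Call $w$ \emph{small} if $|\la_i(w)|\le\kappa$ for all $i\le d-2$. By the remarks above and discreteness of the lattice, we can fix a rational $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:small}
w\ne0\ \text{ small}\quad\Longrightarrow\quad|w|\ge1\ \text{ and }\ \la_i(w)\ne0\ \text{ for all }i.
\end{equation}

\begin{lem}[cf.\ \cite{CS,Pec}]\label{lem:units}
There are units $u_n\in\cO^\times$ and reals $\rho_n\to\infty$ with $\bar u_n/\rho_n\to1$.
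\end{lem}

\begin{proof}
By Dirichlet's unit theorem, $\cO^\times$ is cocompact in the group of elements of norm $\pm1$ of $\R\times V$. This group contains $(m^{1-d},m)$ for every $m\ge1$. So there are units $v_m$ such that $\bar v_m/m$ stays in a compact subset of $V^\times$. Choose $m_1<m_2<\cdots$ with $m_{n+1}/m_n\to\infty$ along which $\bar v_m/m$ converges in $V^\times$. Take $u_n=v_{m_{n+1}}/v_{m_n}$ and $\rho_n=m_{n+1}/m_n$.
\end{proof}

Let $G$ be the closure in $V^\times$ of the group $\{\bar u/\rho\,:\,u\in\cO^\times,\ \rho>0\}$. For large $n$ we can write $\bar u_n/\rho_n=\exp(c_n+Z_n)$, where $c_n\in\R$, $\la_0(Z_n)=0$ and $Z_n\to0$. Then $\exp(Z_n)\in G$. Also $Z_n\ne0$ by~\eqref{eq:scalar}, since $u_n\ne\pm1$. Passing to a subsequence, let $Z_n/|Z_n|\to Z$. Then
\[
g_s\coloneqq\exp(sZ)=\lim_{n\to\infty}\exp(Z_n)^{\lfloor s/|Z_n|\rfloor}\ \in\ G\qquad\text{for all }s\in\R.
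\]
We have $Z\ne0$ and $\la_0(Z)=0$. So we can fix $\la\in\{\pm\la_1,\dots,\pm\la_{d-2}\}$ with $\la(Z)>0$. Put $\mu=\la_0$. Note that $\la(1)=0$ and $\mu(1)=1$.

By a \emph{cone} we mean an open subset of $V$ that contains $1$ and is invariant under positive scalars. The next lemma is the key to the construction.

\begin{lem}\label{lem:dense}
For every cone $\Omega$ there is $g\in G$ such that $\{\la(g\bar u)\,:\,u\in\cO^\times,\ g\bar u\in\Omega\}$ is dense in $\R$.
\end{lem}

\begin{proof}
For a nonempty open interval $I$, let $S_I$ be the set of $s\in\R$ for which some unit $u$ satisfies $g_s\bar u\in\Omega$ and $\la(g_s\bar u)\in I$. This set is open. We show that it is dense.

Let $s_0\in\R$. Since $\la(g_s)=s\la(Z)+O(s^2)$, every sufficiently small $\delta>0$ satisfies
\[
\la(g_{-\delta})<0<\la(g_\delta)\qquad\text{and}\qquad g_s\in\Omega\ \text{ for }|s|\le\delta.
\]
As $g_{-s_0}\in G$, there are units $w_n$ and reals $\tau_n>0$ with $\bar w_n/\tau_n\to g_{-s_0}$. Multiplying by suitable units from Lemma~\ref{lem:units}, we may assume $\tau_n\to\infty$. Now $g_{s_0+s}\bar w_n/\tau_n\to g_s$ uniformly for $|s|\le\delta$. So for large $n$, the path $s\mapsto g_{s_0+s}\bar w_n$ lies in $\Omega$. The values of $\la$ at its two ends tend to $-\infty$ and $+\infty$. By the intermediate value theorem, $S_I$ meets $[s_0-\delta,s_0+\delta]$.

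By Baire's theorem, some $s$ lies in $S_I$ for all $I$ with rational endpoints. Take $g=g_s$.
\end{proof}

\subsection{A universal formula for multiples}
For $v,x\in\cO$, let $\Mult(v,x)$ be the conjunction of the following two conditions, in which indices range over $0,\dots,d-1$.
\begin{enumerate}[label=(M\arabic*)]
\item $v$ and $x$ are small, $|v|\ge1$, and $\la_i(x)/\la_i(v)\ge1$ for all $i$.
\item There is no $w\in\cO$ with $w\ge1$ such that $|\la_j(w)|\le|\la_j(x)|$ for all $j$, and $|\la_i(w)|\le\frac12|\la_i(v)|$ for some $i$.
\end{enumerate}
The denominators in (M1) are nonzero by~\eqref{eq:small}. After distinguishing signs, $\Mult$ is a $\forall^d$ $\al$-PA formula with $O(d)$ inequalities.

\begin{lem}\label{lem:sound}
If $\Mult(v,x)$ holds, then $x=kv$ for a positive integer $k$.
\end{lem}

\begin{proof}
Put $t_j=\la_j(x)/\la_j(v)\ge1$. Let $t_i$ be the least of these numbers, and let $k\ge1$ be an integer nearest to $t_i$. The element $w=x-kv$ has $\la_j(w)=(t_j-k)\la_j(v)$, where $-\frac12\le t_j-k\le t_j$. So $|\la_j(w)|\le|\la_j(x)|$ for all $j$, and $|\la_i(w)|\le\frac12|\la_i(v)|$. In particular $w$ is small. If $w\ne0$, then by~\eqref{eq:small} one of $\pm w$ violates (M2).
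\end{proof}

\begin{lem}\label{lem:complete}
For every $N\ge1$ there is a cone $\Omega$ with the following property. If $v$ is a unit, $\bar v\in\Omega$ and $Nv$ is small, then $\Mult(v,kv)$ holds for $k=1,\dots,N$.
\end{lem}

\begin{proof}
Condition (M1) follows from~\eqref{eq:small}. Suppose that no cone works. Then there are small units $v_n$, reals $\tau_n>0$ with $\gamma_n\coloneqq\bar v_n/\tau_n\to1$, and elements $w_n$ violating (M2) for a pair $(v_n,k_nv_n)$ with $k_n\le N$. Put $z_n=w_n/v_n$, a nonzero element of $\cO$. Then $|z_n|\le N$, and
\[
|\la_j(\gamma_n\bar z_n)|\le N\,|\la_j(\gamma_n)|\qquad(0\le j\le d-2).
\]
So the lattice points $(z_n,\bar z_n)$ are bounded, and along a subsequence $z_n=z$ is constant. In the limit we get $\la_j(z)=0$ for $1\le j\le d-2$. By~\eqref{eq:scalar}, $z$ is a nonzero integer. Hence $|\la_i(w_n)|\ge|\la_i(v_n)|>0$ for all $i$, contrary to the choice of $w_n$.
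\end{proof}

\subsection{Proof of Theorem~\ref{th:two}}\label{ss:two}
By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, there is a finite system $\mathcal E$ of equations $x_p+x_q=x_r$ and $x_px_q=x_r$, in positive integer unknowns $x_1,\dots,x_m$, such that
\[
\mathcal K=\{n\ge1\ :\ \mathcal E\text{ has a solution with }x_1=n\}
\]
is undecidable. (The constant $1$ is available through $x\cdot x=x$.) We add an unknown $x_0=x_1+\dots+x_m$, which bounds all the others.

We use variables $v_j,X_{ij}\in\cO$ for $0\le i\le m$ and $j=1,2,3$. For each multiplication equation $e$ of $\mathcal E$, we use two more variables $v_e,X_e\in\cO$. Let $\Psi_n$ assert that these variables can be chosen so that the following conditions hold.
\begin{enumerate}[label=(C\arabic*)]
\item $\Mult(v_j,X_{ij})$ and $\Mult(v_e,X_e)$, for all $i,j,e$.
\item $X_{11}=nv_1$, $X_{01}=X_{11}+\dots+X_{m1}$, and $X_{p1}+X_{q1}=X_{r1}$ for each equation $x_p+x_q=x_r$.
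\item $\la(v_j)\ge0$ and $10\,\la(X_{0j})\le\mu(v_j)$, for $j=1,2,3$.
\item For $j=1,2$ and all $i$,
\[
|\la(v_{j+1})-\mu(v_j)|\le\la(v_j),\qquad|\la(X_{i,j+1})-\mu(X_{ij})|\le\mu(v_j)/10.
\]
\item For each equation $e$ of the form $x_px_q=x_r$,
\[
|\la(v_e)-\mu(v_3)-\mu(X_{p1})|\le\la(v_1),\qquad|\la(X_e)-\mu(X_{q3})-\mu(X_{r1})|\le\mu(v_1)/10.
\]
\end{enumerate}
Informally, (C4) copies the unknowns to larger scales. Condition (C5) is an approximate form of the relation $(\tau+x_p)\mid(\tau x_q+x_r)$ with $\tau=\mu(v_3)/\mu(v_1)$. Condition (C3) certifies that $\tau$ is large and that the errors are harmless.

The universal quantifiers in (C1) can share one variable $w\in\cO$. So $\Psi_n$ is an $\exists^{O(d)}\forall^d$ sentence with $O(d)$ inequalities. Part (a) of the theorem follows from the next proposition.

\begin{prop}\label{prop:psi}
The sentence $\Psi_n$ is true if and only if $n\in\mathcal K$.
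\end{prop}

\begin{proof}
Suppose (C1)--(C5) hold. Put $a_j=\la(v_j)$ and $b_j=\mu(v_j)$. Then $a_j>0$, by (C3) and~\eqref{eq:small}. By Lemma~\ref{lem:sound}, $X_{i1}=x_iv_1$ for some positive integers $x_i$. By (C2), these satisfy the addition equations, $x_1=n$, and $x_i\le N\coloneqq x_0$.

We claim that $X_{ij}=x_iv_j$ for all $i,j$. Assume this for some $j\le2$. Then (C3) gives $10Na_j\le b_j$, and (C4) gives $a_{j+1}\ge b_j-a_j\ge\frac9{10}b_j$. Write $X_{i,j+1}=kv_{j+1}$ by Lemma~\ref{lem:sound}. By (C4),
\[
|k-x_i|\,a_{j+1}\ \le\ |ka_{j+1}-x_ib_j|+x_i\,|b_j-a_{j+1}|\ \le\ b_j/10+Na_j\ \le\ b_j/5.
\]
So $k=x_i$, which proves the claim. It also follows that $b_{j+1}\ge10Na_{j+1}\ge9Nb_j$, and hence $b_3\ge81N^2b_1$.

Let $e$ be an equation $x_px_q=x_r$. Put $c=\la(v_e)$, and write $X_e=kv_e$. By (C5) we have $c\ge b_3+x_pb_1-a_1\ge b_3$, and
\[
|x_qc-x_qb_3-x_px_qb_1|\le Na_1\le b_1/10,\qquad|kc-x_qb_3-x_rb_1|\le b_1/10.
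\]
Subtracting, we get
\[
\big|(k-x_q)\,c+(x_px_q-x_r)\,b_1\big|\le b_1/5.
\]
Since $|x_px_q-x_r|\le N^2$ and $c\ge81N^2b_1$, this forces $k=x_q$, and then $x_px_q=x_r$. Thus $n\in\mathcal K$.

\smallskip
Conversely, let $x_1=n,x_2,\dots,x_m$ solve $\mathcal E$, and put $N=x_0$. Take $\Omega$ from Lemma~\ref{lem:complete}, and shrink it so that $10N|\la|<\mu$ on $\Omega$. Take $g$ from Lemma~\ref{lem:dense}. By density, we can successively choose elements $\gamma_1,\gamma_2,\gamma_3$ and $\gamma_e$ of $\Omega$, each of the form $g\bar u$ with $u$ a unit, such that
\begin{equation}\label{eq:open}
\la(\gamma_1)>0,\qquad|\la(\gamma_{j+1})-\mu(\gamma_j)|<\la(\gamma_j),\qquad|\la(\gamma_e)-\mu(\gamma_3)-x_p\,\mu(\gamma_1)|<\la(\gamma_1).
\end{equation}
Here $j=1,2$, and $e$ runs over the equations $x_px_q=x_r$. The middle inequality implies $\la(\gamma_{j+1})>0$, so each choice is possible.

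Keep these finitely many units $u$ fixed, and let $g$ vary. Membership in $\Omega$ and the inequalities~\eqref{eq:open} are open conditions on $g$, invariant under positive scalars. By the definition of $G$, they still hold when $g$ is replaced by $\bar w$ for a suitable unit $w$. For the same reason they hold for $\bar w\,\bar u_l^{-1}$ when $l$ is large, with $u_l$ from Lemma~\ref{lem:units}. These elements tend to $0$ in $V$. So there are units $v_j,v_e$, with $Nv_j$ and $Nv_e$ small, whose images lie in $\Omega$ and satisfy~\eqref{eq:open}.

Put $X_{ij}=x_iv_j$, and $X_e=x_qv_e$ if $e$ is $x_px_q=x_r$. Then (C1) holds by Lemma~\ref{lem:complete}, (C2) is clear, and (C3) holds by~\eqref{eq:open} and the choice of $\Omega$. The first inequalities in (C4) and (C5) are given by~\eqref{eq:open}. Multiplying them by $x_i$ and $x_q$, respectively, and using $N\la(v_j)\le\mu(v_j)/10$, we obtain the second ones.
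\end{proof}

\noindent
We now prove part (b). Let $\sigma$ be a choice of signs for all the numbers $\la_i(v_j)$ and $\la_i(v_e)$. Given $\sigma$, the conditions (M1) in (C1), together with (C2)--(C5), become a system of non-strict linear inequalities. The signs themselves can be imposed non-strictly, by~\eqref{eq:small}. Let $R_\sigma$ be the resulting polyhedron. For each pair $(v,x)$ in (C1), the quantities $|\la_j(v)|$ and $|\la_j(x)|$ agree on $R_\sigma$ with fixed linear forms, and below they stand for these forms.

For each such pair and each $i\in\{0,\dots,d-1\}$, take new variables $w\in\cO$ and $t\in\Z$, subject to
\[
0\le t\le1,\quad w\ge1,\quad|\la_i(w)|\le\tfrac12|\la_i(v)|+1-t,\quad|\la_j(w)|\le|\la_j(x)|+1-t\ \ \text{for all }j.
\]
Require also that the sum of all the variables $t$ is at least $1$. This defines a closed convex polyhedron $P_\sigma$, with $O(d^2)$ new integer variables $\y$.

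The choice $(w,t)=(1,0)$ always satisfies the displayed inequalities. With $t=1$, they say that $w$ violates (M2) with index $i$. So an integer point of $R_\sigma$ lifts to an integer point of $P_\sigma$ exactly when one of its conditions (M2) fails. By Proposition~\ref{prop:psi}, $n\notin\mathcal K$ if and only if~\eqref{eq:pip} holds for $(R_\sigma,P_\sigma)$ for each of the finitely many $\sigma$. \qed

\subsection{Proof of Theorem~\ref{th:three}}\label{ss:three}
Now let $\al$ be any real number that is neither rational nor quadratic, and put $\beta=\al^2$. We use only that $1,\al,\beta$ are linearly independent over $\Q$.

For $\theta\in\{\al,\beta\}$, $X\in\Z$ and $B\in\N$, let $A_\theta(X,B)$ be the unique $j\in\{0,\dots,B\}$ that minimizes the fractional part of $\theta(X-j)$. The relation $A_\theta(X,B)=j$ is defined by the $\exists^1\forall^2$-formula
\[
\exists p\ \forall i,q\ \ \ 0\le j\le B\ \land\ 0\le\theta(X-j)-p\ \land\ \lnot\big(0\le i\le B\ \land\ 0\le\theta(X-i)-q<\theta(X-j)-p\big).
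\]
For fixed $j\le B$, it says that $\theta X$ lies in a certain half-open arc of $\R/\Z$ with left endpoint $\theta j$.

Call $k\in\N$ a \emph{record} of $M\ge1$ if $A_\al(M,k)=k$. The first record is $0$ and the last is $M$. The record preceding a record $k\ge1$ is $A_\al(M,k-1)$.

\begin{lem}\label{lem:code}
Let $m\ge1$ and $c_1,\dots,c_m\in\N$. There are $M,X,N\in\N$ such that $M$ has exactly $m+1$ records $0=k_0<\dots<k_m=M$, and $A_\beta(A_\al(X,k_i),N)=c_i$ for $i=1,\dots,m$.
\end{lem}

\begin{proof}
Let $N=\max c_i$. We construct the $k_i$ together with nonempty open arcs $I_i,J_i\subset\R/\Z$, where $I_i$ has left endpoint $\al k_i$. We maintain two properties. If $\al M\in I_i\cup\{\al k_i\}$, then the records of $M$ up to $k_i$ are $k_0,\dots,k_i$. If $\al X\in J_i$, then the first $i$ required equations hold. Start with $k_0=0$ and $I_0=J_0=(0,1)$.

Let $i\ge1$. By Kronecker's theorem, the points $(\al j,\beta j)$ with $j\in\N$ are dense in $(\R/\Z)^2$. So there is $j\in\N$ with $\al j\in J_{i-1}$ and $A_\beta(j,N)=c_i$. Shorten $I_{i-1}$, keeping its left endpoint, until it contains no $\al k$ with $0\le k\le\max(j,k_{i-1})$. Let $k_i$ be the least $k\in\N$ with $\al k\in I_{i-1}$, and let $I_i$ be the part of $I_{i-1}$ to the right of $\al k_i$. This gives the first property. Let $J_i\subset J_{i-1}$ be an open arc with left endpoint $\al j$ that contains no $\al k$ with $0\le k\le k_i$. Since $j<k_i$, we have $A_\al(X,k_i)=j$ whenever $\al X\in J_i$. This gives the second property.

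Finally, take $M=k_m$ and any $X\in\N$ with $\al X\in J_m$.
\end{proof}

By a theorem of Conway~\cite{Con}, with the integers shifted by one, there is a map $T:\N\to\N$ that is affine on each residue class of some fixed modulus, and for which the set of $n$ with $T^m(n)=0$ for some $m\ge1$ is undecidable. The graph of $T$ is defined by a Presburger formula with one existential variable. Consider the sentence
\begin{align*}
\exists M\ge1\ \ &\exists X\ \ \exists N\ge0\quad\forall\,k,\tilde k,j,\tilde\jmath,c,\tilde c\\
\Big[\ &1\le k\le M\ \land\ A_\al(M,k)=k\ \land\ A_\al(M,k-1)=\tilde k\ \land\ A_\al(X,k)=j\ \land\ A_\al(X,\tilde k)=\tilde\jmath\\
&\land\ A_\beta(j,N)=c\ \land\ A_\beta(\tilde\jmath,N)=\tilde c\ \Big]\ \to\ \Big[\ \tilde c=T(c)\ \land\ (k=M\to c=n)\ \Big].
\end{align*}
It says that the values $A_\beta(A_\al(X,k),N)$, read along the records of $M$ from last to first, are $n,T(n),T^2(n),\dots$. The value at the record $0$ is always $0$. Together with Lemma~\ref{lem:code}, this shows that the sentence is true if and only if $T^m(n)=0$ for some $m\ge1$.

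The hypothesis of the implication is an $\exists^6\forall^2$-formula. Its negation is $\forall^6\exists^2$, and the conclusion can reuse one of the two existential variables. So the prefix is $\exists^3\forall^{12}\exists^2$. \qed

\section{Final remarks and open problems}

\subsection{}
Theorem~\ref{th:two} applies to coefficients in any real number field of degree at least three, such as $\Q(\sqrt2,\sqrt3)$. Its proof depends on units. We do not know whether two blocks are undecidable for every transcendental $\al$, or even for $\al=\pi$.

\subsection{}
For quadratic $\al$, we have not determined the exact complexity of two blocks. The general $\exists^*\forall^*$ problem is \textsf{NEXP}-hard by~\cite{Haa}, and the proof of Theorem~\ref{th:upper} places it in $\ES$. It also remains open whether the problem in Theorem~\ref{th:NP} belongs to $\NP$.

\end{document}
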